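\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\f}{\varphi}
\newcommand{\Eb}{E^{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}}

\title{Sharp rate and sharp energy threshold for the modulus of $2D$ Ginzburg-Landau vortexless solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a solution of $-\Delta u_\eps=\eps^{-2}u_\eps(1-|u_\eps|^2)$ in a bounded Lipschitz planar domain, with interior energy $M_\eps$ and boundary energy $N_\eps$. We show that $u_\eps$ has no zero if
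$$M_\eps\le \pi\log\frac1{\eps(1+N_\eps)}-C,$$
and that in every domain this threshold is sharp up to the additive constant. For small $\eps$, every solution without zeros satisfies the optimal bound $\big||u_\eps|-1\big|\le C(\sqrt{\eps N_\eps}+\eps M_\eps)$ up to the boundary, whatever its energy. In simply connected $C^1$ domains the term $\eps M_\eps$ can be dropped. This raises the exponent $\frac16-$ of Ignat, Kurzke and Lamy to $\frac12$ and settles the case $N_\eps\ll1/\eps$ that they left open.
\end{abstract}

\section{Introduction}

Throughout the paper, $\Om\subset\R^2$ is a bounded connected open set with Lipschitz boundary, outer unit normal $\nu$ and unit tangent $\tau=\nu^\perp$. Given $\eps>0$ and $g_\eps\in H^1(\dOm;\R^2)$, we study arbitrary solutions $u_\eps\in H^1(\Om;\R^2)$ of
\begin{equation}\label{GL}
-\Delta u_\eps=\frac1{\eps^2}u_\eps(1-|u_\eps|^2)\quad\text{in }\Om,\qquad u_\eps=g_\eps\quad\text{on }\dOm .
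\end{equation}
We want to control $|u_\eps|$ by the two energies
\begin{align*}
N_\eps&:=\int_{\dOm}\frac12|\partial_\tau g_\eps|^2+\frac1{4\eps^2}(1-|g_\eps|^2)^2\,d\h^1,\\
M_\eps&:=\int_\Om\frac12|\nabla u_\eps|^2+\frac1{4\eps^2}(1-|u_\eps|^2)^2\,dx.
\end{align*}
On the boundary itself one has, for $\eps\le1$,\footnote{The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\Om$. Moreover $a\sim b$ means $a\lesssim b\lesssim a$, and $a\ll b$ means $a/b\to0$ as $\eps\to0$. An exponent $p-$ stands for any number below $p$.}
\begin{equation}\label{delta}
\delta_\eps:=\sup_{\dOm}\big||g_\eps|-1\big|\lesssim\sqrt{\eps N_\eps}.
\end{equation}
Ignat, Kurzke and Lamy \cite[Theorem 1]{IKL} considered the regime
\begin{equation}\label{old}
M_\eps\le\kappa|\log\eps|,\qquad N_\eps\ll\eps^{-\alpha},
\end{equation}
with $\alpha\in(0,1)$ and $\kappa$ small, and proved that
$$\sup_\Om\big||u_\eps|-1\big|\le C\Big(\eps^{1-}(1+N_\eps+M_\eps)(1+M_\eps)^{\frac12-}\Big)^{\frac16-}.$$
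They expected that the exponent could be improved, though not beyond $\frac12$, and they conjectured that the estimate persists for $\alpha=1$. We determine both the optimal rate and the optimal regime.

\subsection{Main results}

\begin{thm}\label{t:main}
For every bounded Lipschitz domain $\Om\subset\R^2$ there are constants $C_0,C>0$ with the following property. If a solution of \eqref{GL} satisfies
\begin{equation}\label{regime}
M_\eps\le\pi\log\frac1{\eps(1+N_\eps)}-C_0,
\end{equation}
then $|u_\eps|>\frac12$ in $\bOm$ and
\begin{equation}\label{fine}
\sup_\Om\big||u_\eps|-1\big|\le\delta_\eps+C\eps(N_\eps+M_\eps).
\end{equation}
In particular,
\begin{equation}\label{rate}
\sup_\Om\big||u_\eps|-1\big|\le C\big(\sqrt{\eps N_\eps}+\eps M_\eps\big).
\end{equation}
If in addition $\Om$ is simply connected, then $M_\eps\le CN_\eps$, so that $M_\eps$ can be omitted from \eqref{fine} and \eqref{rate}.
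\end{thm}

In \eqref{fine} and \eqref{rate}, the hypothesis \eqref{regime} serves only to exclude zeros:

\begin{thm}\label{t:free}
For every bounded Lipschitz domain $\Om\subset\R^2$ there are $\eps_0,C>0$ such that \eqref{fine} and \eqref{rate} hold for all $\eps\le\eps_0$ and all solutions of \eqref{GL} without zeros in $\Om$.
\end{thm}

For a large class of domains the interior energy disappears from both the hypothesis and the conclusion:

\begin{thm}\label{t:sc}
Let $\Om\subset\R^2$ be a bounded simply connected Lipschitz domain which is either of class $C^1$ or star-shaped. There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, every solution of \eqref{GL} without zeros in $\Om$ satisfies
$$\sup_\Om\big||u_\eps|-1\big|\le\min\big\{\delta_\eps+C\eps N_\eps,\ C\sqrt{\eps N_\eps}\big\}.$$
\end{thm}

These statements are sharp. First, only the value of $C_0$ can be improved in \eqref{regime}, whatever the domain and whatever the size of $N_\eps$ between $1$ and $1/\eps$.

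\begin{pro}\label{p:regime}
For every bounded Lipschitz domain there are $\ell_0,C>0$ such that, for $0<\eps\le\ell\le\ell_0$, some solution of \eqref{GL} with $|g_\eps|=1$ has a zero in $\Om$ and satisfies
$$N_\eps\le\frac C\ell,\qquad M_\eps\le\pi\log\frac\ell\eps+C.$$
In particular $M_\eps\le\pi\log\frac1{\eps(1+N_\eps)}+C'$, with $C'$ depending only on $\Om$.
\end{pro}

It follows that, for $\alpha\in(0,1)$, the regime \eqref{old} excludes zeros for small $\eps$ \emph{if and only if}
$$\kappa\le\pi(1-\alpha).$$
Indeed, for such $\kappa$ it implies \eqref{regime}, and for larger $\kappa$ we take $\ell=\eps^{\alpha'}$ with $\alpha'$ slightly below $\alpha$. So the best $\kappa$ depends on $\alpha$ and not on $\Om$.\footnote{The statement of Theorem 1 in the arXiv version of \cite{IKL} does not list $\alpha$ among the parameters on which $\kappa$ depends. This dependence enters the proof through Lemma 8 there, and it cannot be avoided.}

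The choice $\ell=\eps|\log\eps|$ gives solutions with zeros for which $N_\eps\ll1/\eps$ and $M_\eps\ll|\log\eps|$. Hence the conjecture of \cite{IKL}, read as \eqref{old} with $\alpha=1$, fails even in a disc. By Theorem \ref{t:main}, it becomes true in all Lipschitz domains and for all $\kappa<\pi$ once $|\log\eps|$ is replaced by $\log\frac1{\eps(1+N_\eps)}$.

Second, each term in our estimates is needed.

\begin{pro}\label{p:rate}
Let $\Om$ be a bounded Lipschitz domain and let $a,\eps>0$ be small enough.
\begin{enumerate}
\item[(i)] There is a solution satisfying \eqref{regime} with $\eps N_\eps\sim a^2$, $M_\eps\lesssim a^2$ and $\sup_\Om||u_\eps|-1|\gtrsim\sqrt{\eps N_\eps}$.
\item[(ii)] There is a solution satisfying \eqref{regime} with $\eps N_\eps\sim a^2$, $M_\eps\lesssim a^2$, $\delta_\eps=0$ and $\sup_\Om||u_\eps|-1|\gtrsim\eps N_\eps$.
\item[(iii)] If $\Om=\{1<|x|<2\}$, there is a solution without zeros such that $N_\eps\le1$, $\eps M_\eps\lesssim1$ and $\inf_\Om|u_\eps|\le\frac12$.
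\end{enumerate}
\end{pro}

By (iii), the term $\eps M_\eps$ in Theorem \ref{t:free} cannot be replaced by $o(\eps)M_\eps$, and Theorem \ref{t:sc} fails in an annulus. We do not know whether Theorem \ref{t:sc} holds in every simply connected Lipschitz domain. By Lemma \ref{l:MN} below, a counterexample would need $M_\eps\gtrsim1/\eps$.

Section \ref{s:apriori} collects estimates valid for all solutions. In Section \ref{s:free} we show that, in the absence of zeros, a ball of radius $r$ carries Dirichlet energy $\lesssim r(N_\eps+M_\eps)$ as soon as $\eps(1+N_\eps+M_\eps)$ is small. The maximum principle then gives Theorem \ref{t:free}. Theorems \ref{t:main} and \ref{t:sc} are proved in Sections \ref{s:main} and \ref{s:sc}, and the two propositions in Section \ref{s:opt}.

\subsection{Related works}

For minimizers with fixed smooth $\mathbb S^1$-valued data of degree zero, Bethuel, Brezis and H\'elein \cite{BBH} obtained the global rate $\eps^2$. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} recently proved the corresponding uniform bound on $\Delta u_\eps$ for critical points and general potentials. They assume a $C^2$ domain, $C^{1,\beta}$ data of unit length, and convergence in energy to a continuous harmonic map. Interior estimates for solutions of large energy are due to Bethuel, Orlandi and Smets \cite{BOS}. For unbounded $N_\eps$, a logarithmic rate up to the boundary appears in \cite{CIM}, and the best previous result known to us is that of \cite{IKL}.

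Away from the boundary, the constant $\pi$ is known. If the energy in $B(x,r)\subset\Om$ is at most $\kappa\log(r/\eps)$, with $\kappa<\pi$ and $r/\eps$ large, then $|u_\eps(x)|>\frac12$. See Pigati and Stern \cite{PS}, who treat all dimensions, and the earlier planar quantization results of Comte and Mironescu \cite{CM}. Theorem \ref{t:main} holds up to a Lipschitz boundary, identifies $1/(1+N_\eps)$ as the length that replaces $r$, and has a bounded error.

Several of our tools are borrowed. From \cite{BBH,IKL} we take the upper bound on $|u_\eps|$, the control of $\partial_\nu u_\eps$ by a Rellich identity, and the use of H\"older continuity at scale $\eps$. The ball construction is due to Jerrard \cite{Je} and Sandier \cite{Sa}. Its coupling with the Pohozaev identity comes from Sandier and Serfaty \cite[Chapter 5]{SS}; see also \cite{BOS}. In Section \ref{s:sc}, the use of the discrepancy is modelled on the Allen-Cahn theory \cite{HT}, and the use of a convex multiplier on \cite{MRS}.

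\subsection{Motivation}

In the analysis of boundary vortices in thin ferromagnetic films \cite{IK}, estimates of this type are applied in the cells of a grid in order to approximate a given map by an $\mathbb S^1$-valued one. For cells of size $\eps^\beta$, \cite[Corollary 4]{IKL} gives the rate $\eps^{\frac{1-\beta}6-}$. We obtain three times this exponent under weaker assumptions.

\begin{cor}
Let $\mathcal C$ be a bounded Lipschitz domain, $\beta\in(0,1)$ and $\kappa<\pi(1-\beta)$. Suppose that $u_\eps$ solves \eqref{GL} in $\eps^\beta\mathcal C$, with interior energy at most $\kappa|\log\eps|$ and boundary energy at most $\eps^{-\beta}|\log\eps|$. Then, for small $\eps$,
$$\big||u_\eps|-1\big|\le C(\mathcal C)\,\eps^{\frac{1-\beta}2}|\log\eps|^{\frac12}\quad\text{in }\eps^\beta\mathcal C.$$
\end{cor}

\begin{proof}
The map $u_\eps(\eps^\beta\,\cdot)$ solves \eqref{GL} in $\mathcal C$ with parameter $\eps^{1-\beta}$. Its interior energy is unchanged and its boundary energy is at most $|\log\eps|$. Thus \eqref{regime} holds for small $\eps$, and \eqref{rate} applies.
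\end{proof}

\subsection*{Notations}

We identify $\R^2$ with $\mathbb C$, drop the index $\eps$ from $u,g,M,N$, and set
$$\rho=|u|,\quad\zeta=1-\rho^2,\quad W=\frac{\zeta^2}{4\eps^2},\quad e_\eps=\frac12|\nabla u|^2+W,\quad\mu=M+N.$$
We write $u\times\nabla u=u_1\nabla u_2-u_2\nabla u_1$. The system \eqref{GL} implies $\nabla\cdot(u\times\nabla u)=0$ and
\begin{equation}\label{zeta}
-\Delta\zeta+\frac{2\rho^2}{\eps^2}\zeta=2|\nabla u|^2\quad\text{in }\Om.
\end{equation}

We fix $L\ge1$ and $r_0\in(0,1]$ such that each ball $B(x,r_0)$ with $x\in\bOm$ lies either in $\Om$ or in a \emph{chart}. A chart is a rectangle $Q=(-q,q)\times(-2Lq,2Lq)$, in suitable orthonormal coordinates, with $\Om\cap Q=\{y\in Q:y_2>f(y_1)\}$, $f(0)=0$ and $|f'|\le L$. When the center $x$ is fixed we write $B_r=B(x,r)$. A \emph{cut-off for $B_r$} is a smooth function $0\le\chi\le1$, supported in $B_{2r}$ and equal to $1$ on $B_r$, with $|\nabla\chi|\lesssim1/r$.

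Since $\Delta u\in L^p(\Om)$ for all $p<\infty$, the map $u$ is the sum of a $C^1(\R^2)$ map and a harmonic map with trace in $H^1(\dOm)$. Hence $u\in C^\infty(\Om)\cap C(\bOm)$. By \cite{JK,Ve}, the nontangential maximal function of $\nabla u$ belongs to $L^2(\dOm)$, and $\nabla u$ has nontangential limits a.e., with tangential part $\partial_\tau g$. Approximating $\Om$ from inside, this justifies the integrations by parts below on $\Om$. Inserting radial cut-offs, it also justifies them on $\Om\cap B(x,r)$ for a.e.\ $r$. We put
$$E(A)=\int_{A\cap\Om}e_\eps\,dx,\qquad\Eb(A)=\int_{A\cap\dOm}e_\eps\,d\h^1.$$
Unlike $N$, the quantity $\Eb$ includes the normal derivative.

\section{A priori estimates up to the boundary}\label{s:apriori}

Estimate \eqref{delta} follows from $\|w\|_\infty^2\lesssim\eps\|\partial_\tau w\|_2^2+\eps^{-1}\|w\|_2^2$, applied to $w=1-|g|$ on $\dOm$. By \eqref{zeta}, $\zeta$ has no negative interior minimum, so
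\begin{equation}\label{upper}
|u|\le1+\delta_\eps\quad\text{in }\Om.
\end{equation}
We fix $\sigma_0>0$ so small that the condition
\begin{equation}\label{S}
\eps(1+N)\le\sigma_0
\end{equation}
implies $\delta_\eps\le\frac1{10}$ and $8\eps\le r_0$.

The stress tensor $T_{ij}=e_\eps\delta_{ij}-\partial_iu\cdot\partial_ju$ is divergence free. Its trace is $2W$, and its eigenvalues lie between $W-\frac12|\nabla u|^2$ and $e_\eps$. For every Lipschitz vector field $X$,
\begin{equation}\label{stress}
\int_\Om T:DX\,dx=\int_{\dOm}X\cdot T\nu\,d\h^1.
\end{equation}
On $\dOm$ we have
$$X\cdot T\nu=(X\cdot\nu)\Big(\frac12|\partial_\tau g|^2+W-\frac12|\partial_\nu u|^2\Big)-(X\cdot\tau)\,\partial_\nu u\cdot\partial_\tau g.$$
So wherever $X\cdot\nu\ge a|X|$ with $a>0$, Young's inequality gives
\begin{equation}\label{sign}
X\cdot T\nu\le|X|\Big(C_a\big(|\partial_\tau g|^2+W\big)-\frac a4|\partial_\nu u|^2\Big).
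\end{equation}

\begin{lem}\label{l:RP}
For $x\in\bOm$ and $r\le r_0/2$,
\begin{equation}\label{rellich}
\Eb(B_r)\lesssim N+\frac1rE(B_{2r}\setminus B_r).
\end{equation}
In particular $\Eb(\R^2)\lesssim\mu$. Moreover, for every $x\in\R^2$ and a.e.\ $r>0$,
\begin{equation}\label{poho}
2\int_{\Om\cap B_r}W\le r\frac d{dr}E(B_r)+r\Eb(B_r).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{rellich} we may assume that $B_{2r}$ lies in a chart. Apply \eqref{stress} and \eqref{sign} to $X=(0,-\chi)$, with $\chi$ a cut-off for $B_r$, and note that $DX$ is supported in $B_{2r}\setminus B_r$. A finite covering of $\dOm$ gives the global bound. Finally, \eqref{poho} follows from \eqref{stress} on $\Om\cap B_r$ with $X(y)=y-x$, because $T$ has operator norm at most $e_\eps$.
\end{proof}

\begin{lem}\label{l:eps}
Assume \eqref{S}. For every $x\in\bOm$ we have $E(B_{4\eps})\lesssim1$ and
\begin{equation}\label{L4}
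\|\nabla u\|_{L^4(\Om\cap B_\eps)}^2\lesssim N+\frac1\eps E(B_{4\eps}).
\end{equation}
Moreover, for each $\eta\in(0,1)$ there is $c_\eta=c_\eta(\Om)>0$ such that
\begin{equation}\label{nondeg}
|\zeta(x)|\ge\eta\quad\Longrightarrow\quad\int_{\Om\cap B_\eps}W\ge c_\eta.
\end{equation}
\end{lem}

\begin{proof}
If $B_{8\eps}\subset\Om$, set $G=0$. Otherwise work in a chart and set $G(y)=g(y_1,f(y_1))$. In both cases $|G|\le2$ and $\int_{B_{8\eps}}|\nabla G|^2\lesssim\eps N\lesssim1$. Test \eqref{GL} with $\chi^2(u-G)\in H_0^1(\Om)$, where $\chi$ is a cut-off for $B_{4\eps}$. Since $|u|\le2$, this gives $E(B_{4\eps})\lesssim1$.

Next let $\chi$ be a cut-off for $B_\eps$, and apply the Cauchy-Pompeiu formula in $\Om$ to $\chi\,\partial_zu_k$, $k=1,2$. As $|\Delta u|+|\nabla u|/\eps\lesssim\sqrt{e_\eps}/\eps$, we get for $z\in\Om\cap B_\eps$
$$|\nabla u(z)|\lesssim\frac1\eps\int_{\Om\cap B_{2\eps}}\frac{\sqrt{e_\eps(y)}}{|z-y|}\,dy+\int_{\dOm\cap B_{2\eps}}\frac{|\nabla u(y)|}{|z-y|}\,d\h^1(y).$$
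The Riesz potential $w=|\cdot|^{-1}*\psi$ satisfies $\|w\|_4+\|\nabla w\|_{4/3}\lesssim\|\psi\|_{4/3}$ in $\R^2$. By H\"older's inequality, the first term therefore has $L^4$ norm $\lesssim(E(B_{2\eps})/\eps)^{1/2}$. On an $L$-Lipschitz graph $\Gamma$ we also have
$$\int_\Gamma w^2\,d\h^1\lesssim\int_{\R^2}|w||\nabla w|\lesssim\|\psi\|_{4/3}^2.$$
By duality, the second term has $L^4$ norm $\lesssim\Eb(B_{2\eps})^{1/2}$. Now \eqref{L4} follows from \eqref{rellich}.

For a small $c=c(\Om)>0$, Morrey's inequality reads
\begin{equation}\label{holder}
|u(x)-u(y)|\lesssim|x-y|^{\frac12}\|\nabla u\|_{L^4(\Om\cap B_\eps)},\qquad y\in\bOm\cap B_{c\eps}.
\end{equation}
The right-hand side is $\lesssim(|x-y|/\eps)^{1/2}$. So if $|\zeta(x)|\ge\eta$, then $|\zeta|\ge\eta/2$ on a subset of $\Om\cap B_\eps$ of area $\gtrsim\eta^4\eps^2$. This proves \eqref{nondeg}.
\end{proof}

By a \emph{net} of a set $Z\subset\{y\in\bOm:|\zeta(y)|\ge\eta\}$ we mean a maximal family $y_1,\dots,y_n\in Z$ with mutual distances at least $2\eps$. The balls $B(y_i,\eps)$ are disjoint and the balls $B(y_i,2\eps)$ cover $Z$. By Lemma \ref{l:eps},
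\begin{equation}\label{net}
E(Z)\lesssim n,\qquad c_\eta n\le\int_{\Om\cap\bigcup_iB(y_i,\eps)}W.
\end{equation}

The last lemma of this section shows that blow-ups do not see a boundary of small energy.

\begin{lem}\label{l:blow}
Let $u_k$ be solutions with parameters $\eps_k\to0$, satisfying \eqref{S}. Let $x_k\in\bOm$ be such that $|1-|u_k(x_k)|^2|\ge\eta>0$ and $\eps_k\Eb_k(B(x_k,R\eps_k))\to0$ for every $R>0$. Then $\dist(x_k,\dOm)/\eps_k\to\infty$, and a subsequence of $U_k=u_k(x_k+\eps_k\,\cdot)$ converges in $C^1_{\rm loc}(\R^2)$ to a bounded solution of
\begin{equation}\label{entire}
-\Delta U=U(1-|U|^2)\quad\text{in }\R^2.
\end{equation}
\end{lem}

\begin{proof}
The second assertion follows from the first by interior elliptic estimates. Suppose that $\dist(x_k,\dOm)/\eps_k$ is bounded along a subsequence. After rotations and a further extraction, the rescaled domains coincide in larger and larger balls with $\{z_2>f_k(z_1)\}$, where the $f_k$ are $L$-Lipschitz and converge locally uniformly to some $f$.

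Extend $U_k$ below the graph by $U_k(z_1,f_k(z_1))$. By Lemma \ref{l:eps} and the assumption on $\Eb_k$, a subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}(\R^2)$, to a map $U$. The same assumption shows that $\nabla U_k$ and $1-|U_k|^2$ tend to zero in $L^2_{\rm loc}$ below the graphs, and that $\partial_\nu U_k$ tends to zero in $L^2_{\rm loc}$ on the graphs. Passing to the limit in Green's formula, we find that $U$ solves \eqref{entire} in the whole plane, and that $U$ is a constant of modulus one below the graph of $f$. Solutions of \eqref{entire} are real analytic, so $|U|\equiv1$. This contradicts $|1-|U(0)|^2|\ge\eta$.
\end{proof}

\section{Proof of Theorem \ref{t:free}}\label{s:free}

We first show that, in a ball whose energy is small compared with $r/\eps$, the set where $|u|$ is far from $1$ carries a small fraction of the energy. This holds with or without zeros.

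\begin{lem}\label{l:bad}
For every $\eta\in(0,\frac1{10}]$ there is $\sigma=\sigma(\eta,\Om)\in(0,\eta]$ with the following property. Assume \eqref{S}, let $x\in\bOm$, and suppose that
\begin{equation}\label{small}
\eps/\sigma\le r\le r_0,\qquad\eps E(B_r)\le\sigma r.
\end{equation}
Then $Z=\{y\in\bOm\cap\overline B_{r/2}:|\zeta(y)|\ge\eta\}$ is covered by discs whose diameters add up to at most $\eta r$, and $E(Z)\le\eta\,(E(B_r)+r\mu)$.
\end{lem}

\begin{proof}
We may assume $Z\ne\emptyset$. Let $y_1,\dots,y_n$ be a net of $Z$. By \eqref{net} and \eqref{small}, $n\eps\le\sigma r/c_\eta$. This gives the first claim for small $\sigma$.

Start from the closed discs $\overline B(y_i,2\eps)$. Whenever two discs meet, replace them by one disc that contains both and whose radius is the sum of their radii. As long as the discs are disjoint, dilate them about their centers, each radius $s$ obeying $\dot s=s$. At time $t$ we obtain a union $D_t$ of disjoint discs of total radius $2n\eps e^t$. We stop when the total radius is $r/8$, that is, at
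$$t_*=\log\frac r{16n\eps}\ge\log\frac{c_\eta}{16\sigma}.$$
Each disc contains some $y_i$, so $D_{t_*}\subset B_r$. Summing \eqref{poho} over the discs and using \eqref{net}, we get for a.e.\ $t$
$$2c_\eta n\le\frac d{dt}E(D_t)+2n\eps e^t\,\Eb(\R^2).$$
The finitely many mergers do not decrease $E(D_t)$. Integration in $t$ thus gives $c_\eta nt_*\lesssim E(B_r)+r\mu$. Since $E(Z)\lesssim n$, and $t_*\to\infty$ as $\sigma\to0$, the second claim follows.
\end{proof}

Without zeros, the remaining energy is essentially that of a single-valued phase, and it decays faster than the radius.

\begin{lem}\label{l:decay}
There are $\theta,\sigma\in(0,\frac14)$ and $C>0$, depending only on $\Om$, with the following property. If $u$ has no zero in $\Om$, $x\in\bOm$, and \eqref{S} and \eqref{small} hold, then
$$E(B_{\theta r})\le\frac\theta2E(B_r)+Cr\mu.$$
\end{lem}

\begin{proof}
Let $\theta\le\frac1{10}$ be chosen later, put $\eta=\theta^{3/2}$, and take $\sigma$ and $Z$ from Lemma \ref{l:bad}. The constants below do not depend on $\theta$.

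\step{1}{The modulus.} Multiplying \eqref{zeta} by $\chi\zeta$ gives
\begin{equation}\label{mod}
\begin{aligned}
\int_\Om\chi\Big(|\nabla\zeta|^2+\frac{2\rho^2\zeta^2}{\eps^2}\Big)&=2\int_\Om\chi\zeta|\nabla u|^2-\int_\Om\zeta\nabla\zeta\cdot\nabla\chi\\
&\quad+\int_{\dOm}\chi\zeta\,\partial_\nu\zeta\,d\h^1.
\end{aligned}
\end{equation}
Let $\chi$ be a cut-off for $B_{r/4}$. Since $|\zeta||\nabla\zeta|\lesssim\eps e_\eps$, the right-hand side is $\lesssim(\eta+\eps/r)E(B_r)+E(Z)+\eps\mu$. In $B_{r/4}\setminus Z$, the integrand on the left controls $|\nabla\rho|^2+W$. Using $\eps\le\eta r$ and Lemma \ref{l:bad}, we obtain
\begin{equation}\label{modsmall}
\int_{\Om\cap B_{r/4}}|\nabla\rho|^2+W\lesssim\eta\,(E(B_r)+r\mu).
\end{equation}

\step{2}{The phase.} By \eqref{S}, $u$ has no zero in $\bOm$. Hence $u=\rho e^{i\f}$ with $\f$ continuous on $B_{r_0}$ if this ball lies in $\Om$, and otherwise on $\bOm\cap Q$ for a chart $Q\supset B_{r_0}$. Set
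$$I(s)=\int_{\Om\cap B_s}\rho^2|\nabla\f|^2.$$
Call $s\in(0,r/2)$ \emph{good} if $\partial B_s\cap Z=\emptyset$. We claim that, for a.e.\ good $s$,
\begin{equation}\label{ode}
I(s)\le\frac23sI'(s)+C_1s\mu.
\end{equation}
As $\nabla\cdot(\rho^2\nabla\f)=0$, we have for every constant $c$
\begin{equation}\label{green}
I(s)=\int_{\Om\cap\partial B_s}\rho^2(\f-c)\,\partial_\nu\f\,d\h^1+\int_{\dOm\cap B_s}\rho^2(\f-c)\,\partial_\nu\f\,d\h^1,
\end{equation}
where $\nu,\tau$ also denote the normal and the tangent to the circle. Let $\|\cdot\|$ be the norm of $L^2(\Om\cap\partial B_s)$.

If $\overline B_s\subset\Om$, let $c$ be the mean of $\f$ on $\partial B_s$. Then $\|\f-c\|\le s\|\partial_\tau\f\|$ by Wirtinger's inequality, and the last integral in \eqref{green} is absent.

Otherwise, any two points of $\dOm\cap\overline B_s$ are joined by an arc of $\dOm\cap Q$ of length $\lesssim s$. After subtracting a constant from $\f$, we thus have $|\f|\le m$ on $\dOm\cap\overline B_s$, with $m\lesssim\sqrt{sN}$. Define $w=\operatorname{sgn}(\f)(|\f|-m)_+$ on $\Om\cap\partial B_s$, and $w=0$ on the rest of the circle, which is not empty. Then $w\in H^1(\partial B_s)$ and $\|\partial_\tau w\|_{L^2(\partial B_s)}\le\|\partial_\tau\f\|$. Let $c$ be the mean of $w$. Since $w$ vanishes somewhere, and by Wirtinger's inequality,
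$$|c|\le\sqrt{2\pi s}\,\|\partial_\tau\f\|,\qquad\|\f-c\|\le s\|\partial_\tau\f\|+\sqrt{2\pi s}\,m.$$
By Lemma \ref{l:RP}, the last integral in \eqref{green} is $\lesssim(m+|c|)\sqrt{s\mu}$.

In both cases, since $|\rho^2-1|\le\frac1{10}$ on a good circle,
\begin{align*}
I(s)&\le\frac{11}{10}\,s\,\|\partial_\tau\f\|\,\|\partial_\nu\f\|+Cs\sqrt\mu\,\|\nabla\f\|+Cs\mu\\
&\le\frac{11}{18}\,sI'(s)+Cs\sqrt{\mu I'(s)}+Cs\mu .
\end{align*}
As $\frac{11}{18}<\frac23$, Young's inequality gives \eqref{ode}.

\step{3}{Conclusion.} Let $J=I-C_1r\mu$, and suppose that $J(\theta r)>0$. On $(\theta r,r/2)$ we have $(\log J)'\ge0$, and $(\log J)'(s)\ge\frac3{2s}$ for a.e.\ good $s$. The other radii have measure at most $\eta r\le\theta r$, so they contribute at most $1$ to $\int_{\theta r}^{r/2}ds/s$. Hence $J(\theta r)\lesssim\theta^{3/2}J(r/2)$. Whatever the sign of $J(\theta r)$, it follows that $I(\theta r)\lesssim\theta^{3/2}E(B_r)+r\mu$. Adding \eqref{modsmall}, we get
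$$E(B_{\theta r})\le C_2\theta^{3/2}E(B_r)+C_2r\mu.$$
It remains to fix $\theta$ with $C_2\theta^{1/2}\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
By \eqref{upper}, $||u|-1|\le\max\{1,\delta_\eps\}$. This gives \eqref{rate} if $\eps N\ge1$, while for $\eps N\le1$ it follows from \eqref{fine} and \eqref{delta}. The same bound gives \eqref{fine} if $\eps\mu$ exceeds a fixed positive constant. So it suffices to prove \eqref{fine} when $\eps(1+\mu)$ is small.

\step{1}{Linear growth of the energy.} Fix $x\in\bOm$, and set $r_k=\theta^kr_0$ and $a_k=E(B_{r_k})/r_k$. Then $a_0\le\mu/r_0$. By Lemma \ref{l:decay}, $a_{k+1}\le\frac12a_k+C\mu/\theta$ whenever $r_k\ge\eps/\sigma$ and $\eps a_k\le\sigma$. Let $C_3=\max\{1/r_0,2C/\theta\}$, and assume $C_3\eps\mu\le\sigma$. By induction, $a_k\le C_3\mu$ up to and including the first $k$ with $r_k<\eps/\sigma$. Therefore $E(B_r)\lesssim r\mu$ for all $r\ge\eps$. By \eqref{L4}, and by H\"older's inequality for $r<\eps$, we deduce
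\begin{equation}\label{morrey}
\|\nabla u\|^2_{L^4(\Om\cap B_\eps)}\lesssim\mu,\qquad\int_{\Om\cap B_r}|\nabla u|^2\lesssim r\mu\quad\text{for all }r>0.
\end{equation}
Moreover $E(B_\eps)<c_{1/2}$ if $\eps\mu$ is small, so $\rho^2>\frac12$ in $\bOm$ by \eqref{nondeg}.

\step{2}{Comparison.} Let $K_0$ and $K_1=-K_0'$ be the modified Bessel functions, and put
$$v(x)=\frac1\pi\int_\Om K_0\Big(\frac{|x-y|}\eps\Big)|\nabla u(y)|^2\,dy.$$
Then $v\ge0$ is continuous in $\R^2$ and solves $-\Delta v+\eps^{-2}v=2|\nabla u|^2$ in $\Om$. By \eqref{morrey},
$$v(x)=\frac1\pi\int_0^\infty K_1(t)\int_{\Om\cap B(x,t\eps)}|\nabla u|^2\,dy\,dt\lesssim\eps\mu\int_0^\infty tK_1(t)\,dt\lesssim\eps\mu.$$
Where $\zeta>v$, equation \eqref{zeta} and $2\rho^2>1$ give $\Delta(\zeta-v)\ge\eps^{-2}(\zeta-v)>0$. So $\zeta-v$ has no positive interior maximum, and $\zeta\le1-(1-\delta_\eps)^2+v$ in $\Om$. Thus $\rho^2\ge(1-\delta_\eps)^2-C\eps\mu$, which implies $\rho\ge1-\delta_\eps-2C\eps\mu$. Together with \eqref{upper}, this is \eqref{fine}.
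\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

The main point is the following lower bound, in which nothing is assumed about degrees. We use the quantization theorem of Brezis, Merle and Rivi\`ere \cite{BMR}: if $U$ solves \eqref{entire} and $\int_{\R^2}(1-|U|^2)^2<\infty$, then $|U|\to1$ at infinity and $\int_{\R^2}(1-|U|^2)^2=2\pi d^2$, where $d$ is the degree of $U$ on large circles.

\begin{pro}\label{p:lower}
There is $C=C(\Om)$ such that every solution of \eqref{GL} with $|u(x)|\le\frac12$ for some $x\in\bOm$ satisfies
$$M\ge\pi\log\frac1{\eps(1+N)}-C.$$
\end{pro}

\begin{proof}
The claim is trivial, for large $C$, unless $\eps(1+N)$ is small and $M\le\pi|\log\eps|$. So we may assume that $\eps(1+\mu)$ is as small as we wish. All balls $B_r$ are centered at $x$. We set $P(r)=\int_{\Om\cap B_r}W$, and we let $c_*=c_{3/4}$ be the constant in \eqref{nondeg}.

\step{1}{The core.} There is $K=K(\Om)\ge2$ such that, if $\eps(1+\mu)\le1/K$, then either $P(K\eps)\ge\frac\pi2$, or there is $s_0\in[2\eps,K\eps]$ with
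\begin{equation}\label{core}
\begin{gathered}
\overline B_{s_0}\subset\Om,\qquad|u|>\tfrac12\ \text{ on }\partial B_{s_0},\\
\deg(u,\partial B_{s_0})\ne0,\qquad P(s_0-\eps)\ge\tfrac\pi2-c_*.
\end{gathered}
\end{equation}
Otherwise, take a counterexample $(u_k,x_k)$ for each large integer $K=k$. By Lemmas \ref{l:RP} and \ref{l:blow}, a subsequence of the rescaled maps converges to a solution $U$ of \eqref{entire} with $|U(0)|\le\frac12$. If $\int(1-|U|^2)^2=\infty$, the first alternative holds for large $k$. If the integral is finite, then $d\ne0$ because $|U|\not\equiv1$, so $\frac14\int(1-|U|^2)^2\ge\frac\pi2$. Then \eqref{core} holds for large $k$, with $s_0/\eps_k$ a fixed large number. Both cases are contradictions.

\step{2}{Large radii.} Let $\ell=r_0/(2+2N)$. Let $R=2^{-k}\ell$, where $k\ge0$ is the first integer for which $E(B_{2R}\setminus B_R)\le\pi\log2$. Summing over the preceding annuli, and using \eqref{rellich} with $N\le1/R$, we get
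$$E(\R^2\setminus B_R)\ge\pi\log\frac\ell R,\qquad\Eb(B_R)\lesssim\frac1R.$$
It remains to prove that
\begin{equation}\label{goal}
E(B_R)\ge\pi\log\frac R\eps-C,
\end{equation}
and for this we may assume $R>K\eps$.

\step{3}{Intermediate radii.} Let $R_1$ be the smallest $r\in[K\eps,R]$ with $P(r)\ge\frac\pi2$, and let $R_1=R$ if there is none. By \eqref{poho}, $\frac d{dr}E(B_r)\ge\frac\pi r-\frac CR$ for a.e.\ $r\in(R_1,R)$. Hence
\begin{equation}\label{middle}
E(B_R\setminus B_{R_1})\ge\pi\log\frac R{R_1}-C.
\end{equation}
This proves \eqref{goal} if $R_1\le2K\eps$.

\step{4}{Small radii.} Suppose that $R_1>2K\eps$. Then $P(r)<\frac\pi2$ for all $r<R_1$, so \eqref{core} holds. Moreover $|u(y)|>\frac12$ for all $y\in\bOm$ with $s_0\le|y-x|<R_1-\eps$. Indeed, $B(y,\eps)$ is disjoint from $B_{s_0-\eps}$, so otherwise \eqref{nondeg} and \eqref{core} would give $P(|y-x|+\eps)\ge\frac\pi2$.

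The field $j=\rho^{-2}\,u\times\nabla u$ is therefore defined and curl free in this region. By Stokes' formula and \eqref{core}, for a.e.\ $r\in(s_0,R_1-\eps)$,
$$\int_{\Om\cap\partial B_r}|j|\,d\h^1\ge2\pi-\int_{\dOm\cap B_r}|j\cdot\tau|\,d\h^1\ge2\pi-C\sqrt{rN}.$$
Since $\rho^{-2}\le1+4|\zeta|$, we have on $\Om\cap\partial B_r$
$$e_\eps\ge\frac12\rho^2|j|^2+W\ge\frac{|j|}r-\frac1{2r^2\rho^2}+\frac{\zeta^2}{4\eps^2}\ge\frac{|j|}r-\frac1{2r^2}-\frac{4\eps^2}{r^4}.$$
Consequently
$$\frac d{dr}E(B_r)\ge\frac\pi r-C\sqrt{\frac Nr}-\frac{8\pi\eps^2}{r^3}.$$
We integrate over $(s_0,R_1-\eps)$ and use $NR_1\le1$ and $2\eps\le s_0\le K\eps$. This gives $E(B_{R_1})\ge\pi\log(R_1/\eps)-C$. Adding \eqref{middle}, we obtain \eqref{goal}.
\end{proof}

\begin{lem}\label{l:MN}
Let $\Om$ be simply connected, assume \eqref{S}, and let $u=\rho e^{i\f}$ have no zero. Then
\begin{equation}\label{phase}
\int_\Om\rho^2|\nabla\f|^2\lesssim N.
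\end{equation}
If moreover $\eps(1+\mu)$ is small enough, depending on $\Om$, then $M\lesssim N$.
\end{lem}

\begin{proof}
The boundary is connected and $\int_{\dOm}|\partial_\tau\f|^2\lesssim N$. So $\f|_{\dOm}$ has an extension $\Phi$ with $\int_\Om|\nabla\Phi|^2\lesssim N$. Testing $\nabla\cdot(\rho^2\nabla\f)=0$ with $\f-\Phi$ gives \eqref{phase}.

If $\eps(1+\mu)$ is small, then $\|\zeta\|_\infty\lesssim\sqrt{\eps\mu}$ by Theorem \ref{t:free}. Identity \eqref{mod} with $\chi=1$ yields $\int_\Om|\nabla\rho|^2+W\lesssim\sqrt{\eps\mu}\,M+\eps\mu$. Hence $M\lesssim N+(\sqrt{\eps\mu}+\eps)M$, and the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $C_0$ exceeds the constant of Proposition \ref{p:lower}, then \eqref{regime} implies $|u|>\frac12$ in $\bOm$. Since $M\ge0$, it also implies $\eps(1+N)\le e^{-C_0/\pi}$ and $\eps M\le\pi\eps|\log\eps|$. For large $C_0$, the quantity $\eps(1+\mu)$ is therefore small, and Theorem \ref{t:free} and Lemma \ref{l:MN} apply.
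\end{proof}

\section{Proof of Theorem \ref{t:sc}}\label{s:sc}

We now prove $M\lesssim N$ without knowing that $\eps M$ is small. We must rule out curves along which $|u|$ almost vanishes, such as the circle in Proposition \ref{p:rate}(iii). The geometry enters through the following vector field.

\begin{lem}\label{l:field}
If $\Om$ is as in Theorem \ref{t:sc}, there are $X\in C^\infty(\bOm;\R^2)$ and $a>0$ such that $DX\ge\mathrm{Id}$ in $\Om$ in the sense of quadratic forms, and $X\cdot\nu\ge a$ a.e.\ on $\dOm$.
\end{lem}

\begin{proof}
Fix $V\in C_c^\infty(\R^2;\R^2)$ with $V\cdot\nu\ge1$ a.e.\ on $\dOm$, see \cite[Lemma 1.5.1.9]{Gr}, and fix $\gamma>0$ with $4\gamma\|DV\|_\infty\le1$. It suffices to find a smooth $X_0$ with $DX_0\ge\mathrm{Id}$ and $X_0\cdot\nu\ge-\gamma$, for then $X=2X_0+4\gamma V$ works. If $\Om$ is star-shaped about $x_0$, take $X_0=x-x_0$.

Now let $\Om$ be simply connected and $C^1$. Let $\Om_t\supset\bOm$ be its image under the flow of $V$ at a small time $t>0$. Fix $x_0\in\Om$, and let $d_t(x)$ be the length of the shortest path from $x_0$ to $x$ in $\overline{\Om_t}$. These functions are bounded uniformly in $t$. The closure of a $C^1$ Jordan domain, with its length metric, is a CAT(0) space \cite{Bi}. Thus $\frac12d_t^2-\frac12|x|^2$ is convex on every segment in $\Om_t$, that is, $D(d_t\nabla d_t)\ge\mathrm{Id}$ in $\mathcal D'(\Om_t)$.

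Let $t_k\to0$, and let $x_k\in\Om_{t_k}$ be points of differentiability of $d_{t_k}$ such that $x_k\to p\in\dOm$ and $v_k=\nabla d_{t_k}(x_k)\to v$. We claim that $v\cdot\nu(p)\ge0$. Suppose not. The shortest path to $x_k$ ends with a segment $[y_k,x_k]$ of direction $v_k$, where $y_k\in\partial\Om_{t_k}\cup\{x_0\}$. Since $p-sv\notin\bOm$ for all small $s>0$, we have $y_k\to p$, and so $y_k\in\partial\Om_{t_k}$ for large $k$. The vector $v_k$ is tangent to $\partial\Om_{t_k}$ at $y_k$. Indeed, otherwise the two points of the path at arclength $s$ from $y_k$ would be at Euclidean distance at most $(2-c)s$, for some $c>0$ and all small $s$. This contradicts minimality, because near a $C^1$ boundary point the ratio of the intrinsic and Euclidean distances tends to $1$. Letting $k\to\infty$, we get $v\cdot\nu(p)=0$, a contradiction.

By the claim and compactness, if $t$ is small, then $d_t(x)\nabla d_t(x)\cdot\nu(p)\ge-\gamma$ for all $p\in\dOm$ and a.e.\ $x\in\Om_t\cap B(p,t)$. We take for $X_0$ the mollification of $d_t\nabla d_t$ at a scale smaller than both $t$ and $\dist(\Om,\partial\Om_t)$.
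\end{proof}

Next we show that $T$ is almost nonnegative. Define the discrepancy
$$\xi=\Big(\frac12|\nabla u|^2-W\Big)_+.$$
We use Modica's inequality \cite{Mo}: every bounded real-valued solution of \eqref{entire} satisfies $\frac12|\nabla U|^2\le\frac14(1-U^2)^2$.

\begin{lem}\label{l:disc}
Let $\Om$ be simply connected. For every $\eta\in(0,\frac1{10}]$ there is $K=K(\eta,\Om)\ge2$ such that, if \eqref{S} holds, $\eps\le1/K$ and $u$ has no zero, then
$$\int_\Om\xi\lesssim\eta M+K^3(N+\eps M).$$
\end{lem}

\begin{proof}
Multiply \eqref{zeta} by $\max\{-\eta,\min\{\zeta,\eta\}\}$. Since $|\zeta||\nabla\zeta|\lesssim\eps e_\eps$ on $\dOm$, we get $\int_{\{|\zeta|<\eta\}}|\nabla\zeta|^2\lesssim\eta M+\eps\mu$. With \eqref{phase}, this gives
$$\int_{\{|\zeta|<\eta\}}\xi\lesssim\eta M+N+\eps M.$$

Let $Z=\{y\in\bOm:|\zeta(y)|\ge\eta\}$. We claim that, for $K$ large and $\eps\le1/K$, every $y\in Z$ with
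\begin{equation}\label{quiet}
\int_{\Om\cap B(y,K\eps)}\rho^2|\nabla\f|^2+\eps\Eb(B(y,K\eps))\le\frac1K
\end{equation}
satisfies $\int_{\Om\cap B(y,2\eps)}\xi\le\eta c_\eta$. Otherwise, Lemma \ref{l:blow} produces a bounded solution $U$ of \eqref{entire} with $U\times\nabla U=0$, whose discrepancy is positive somewhere. In particular $U\not\equiv0$, and $U$ has constant phase on some disc. By analyticity, $U$ is a real-valued solution multiplied by a constant of modulus one. This contradicts Modica's inequality.

Take a net $y_1,\dots,y_n$ of $Z$. By \eqref{net}, $n\le M/c_\eta$. So the balls $B(y_i,2\eps)$ whose centers satisfy \eqref{quiet} contribute at most $\eta M$ to $\int_Z\xi$. The balls $B(y_i,K\eps)$ have overlap $\lesssim K^2$. By \eqref{phase} and Lemma \ref{l:RP}, the number of the other centers is thus $\lesssim K^3(N+\eps\mu)$. Each of them contributes $\lesssim1$, by Lemma \ref{l:eps}.
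\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sc}]
As in the proof of Theorem \ref{t:free}, the conclusion follows from \eqref{delta} and \eqref{upper} if $\eps N\ge\sigma_0/2$. So we may assume \eqref{S}. The matrix $T+\xi\,\mathrm{Id}$ is symmetric and nonnegative, and its trace is $2W+2\xi\ge e_\eps$. With $X$ from Lemma \ref{l:field},
$$T:DX=(T+\xi\,\mathrm{Id}):DX-\xi\,\nabla\cdot X\ge e_\eps-C\xi.$$
By \eqref{stress}, \eqref{sign} and Lemma \ref{l:disc},
$$M\lesssim N+\int_\Om\xi\lesssim\eta M+K^3(N+\eps M).$$
Choosing first $\eta$ and then $\eps_0$ small, we obtain $M\lesssim N$. Theorem \ref{t:free} concludes the proof.
\end{proof}

\section{Optimality of the regime and of the rate}\label{s:opt}

We use the coordinates of a fixed chart, so that $0\in\dOm$.

\begin{proof}[Proof of Proposition \ref{p:regime}]
Let $p^\pm=(0,\pm\ell)$. If $\ell_0$ is small, there is $c\in(0,1)$ depending only on $\Om$ such that $B(p^+,c\ell)\subset\Om$ and $B(p^-,c\ell)\cap\Om=\emptyset$. Consider the dipole
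$$w(z)=\frac{z-p^+}{|z-p^+|}\,\frac{\overline{z-p^-}}{|z-p^-|},\qquad|\nabla w(z)|=\frac{2\ell}{|z-p^+||z-p^-|}.$$
Let $u$ minimize the energy with boundary data $g=w|_{\dOm}$. Then $u$ solves \eqref{GL}, and it has a zero because $g$ has total degree one.

In $\bOm\setminus B(p^+,c\ell)$ we have $|\nabla w|\lesssim\ell/(\ell+|z|)^2$. Since $\h^1(\dOm\cap B(0,r))\lesssim r$, this gives $N\lesssim1/\ell$. It also shows that $w$ has bounded energy in that region. In $B(p^+,c\ell)$ we have $|\nabla w|\le|z-p^+|^{-1}+C/\ell$. Hence the competitor $\min\{1,|z-p^+|/(c\eps)\}\,w$ has energy at most $\pi\log(\ell/\eps)+C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rate}]
Let $\chi(y)=(1-|y|/\eps)_+$. Let $u$ be a minimizer with boundary data $g=1-a\chi$ in case (i), and $g=e^{ia\chi}$ in case (ii). In both cases $N\sim a^2/\eps$. The same formulas define competitors in $\Om$, so $M\lesssim a^2$. Thus \eqref{regime} holds when $a$ and $\eps$ are small. In case (i) we have $1-|u(0)|=a$, which is the claim.

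In case (ii), $\mu\lesssim a^2/\eps$. By \eqref{morrey} and \eqref{holder}, $|u(x)-u(y)|\lesssim a(|x-y|/\eps)^{1/2}$ whenever $|x-y|<c\eps$. The values of $g$ at $(0,0)$ and at $(\eps,f(\eps))$ differ by at least $a/2$. So for a small $t=t(\Om)>0$, the map $u$ varies by at least $a/4$ along each of the curves
$$\{(y_1,f(y_1)+h):0\le y_1\le\eps\},\qquad t\eps\le h\le2t\eps.$$
Their union $S$ satisfies $\int_S|\nabla u|^2\gtrsim a^2$ and $\dist(S,\dOm)\gtrsim\eps$. Choose $\psi\in C_c^\infty(\Om;[0,1])$ equal to $1$ on $S$, with $|\Delta\psi|\lesssim\eps^{-2}$ and with support of area $\lesssim\eps^2$. By \eqref{zeta},
$$a^2\lesssim2\int_\Om\psi|\nabla u|^2=\int_\Om\zeta\Big(\frac{2\rho^2}{\eps^2}\psi-\Delta\psi\Big)\lesssim\sup_\Om|\zeta|.$$
This proves (ii).

For (iii), let $U(r)$ minimize the energy among real radial functions with $U(1)=-1$ and $U(2)=1$. A transition layer of width $\eps$ shows that its energy is $\lesssim1/\eps$. The function $U$ vanishes somewhere and solves
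$$U''+\frac1rU'+\frac1{\eps^2}U(1-|U|^2)=0\quad\text{in }[1,2].$$
For real $\lambda\ne0$, let $U_\lambda$ be the complex solution of this equation with $U_\lambda(1)=-1$ and $U_\lambda'(1)=U'(1)+i\lambda$. For fixed $\eps$ and $\lambda\to0$, it exists on $[1,2]$ and converges to $U$ in $C^1$. The quantity $r\,U_\lambda\times U_\lambda'$ is constant and equal to $-\lambda$. Hence $u(x)=U_\lambda(|x|)$ is a solution of \eqref{GL} without zeros. As $\lambda\to0$, both its boundary energy and $\inf_\Om|u|$ tend to zero, while its interior energy tends to that of $U$. It suffices to take $\lambda$ small.
\end{proof}

\end{document}
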